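# A short proof of the subsequence principle for Banach spaces containing $c_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Rosenthal's $c_0$-theorem, for real and complex scalars, by identifying the geometric condition that decides between its two alternatives.

> **Theorem.** Let $(x_j)$ be a non-trivial weak-Cauchy sequence in a Banach space $X$, with weak\* limit $f\in X^{**}$. If the weak\* closure of some non-empty bounded subset of $X$ is symmetric about $f$, then a convex block basis of $(x_j)$ is equivalent to the summing basis. Otherwise some subsequence of $(x_j)$ is strongly summing.

The first case follows from repeated reflections. The second follows from well-ordering the balls of $X$ and selecting a subsequence term by term. Semi-continuous functions, transfinite oscillations and Ramsey theory are not used.

## 1. Introduction

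How can one tell whether the convex combinations of a weak-Cauchy sequence conceal a copy of $c_0$? And how much machinery does the answer require?

Rosenthal answered the first question with a counterpart of his $\ell^1$-theorem [R1], announced in [R2] and proved in [R3]. It rests on the following notion of his.

**Definition.** A weak-Cauchy basic sequence $(b_j)$ is *strongly summing*, abbreviated (s.s.), if for all scalars $(a_j)$,
$$\sup_n\Big\|\sum_{j\le n}a_jb_j\Big\|<\infty\quad\Longrightarrow\quad\sum_j a_j\ \text{ converges}.$$

A weak-Cauchy sequence with no weak limit is termed *non-trivial*.

**Theorem 1.0** [R2, R3]. *Let $(x_j)$ be a non-trivial weak-Cauchy sequence in a real or complex Banach space. Then exactly one of the following holds: some subsequence of $(x_j)$ is (s.s.), or some convex block basis of $(x_j)$ is equivalent to the summing basis.*

The summing basis spans a copy of $c_0$ and has no (s.s.) subsequence, which gives the following characterization.

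**Corollary 1** [R2, R3]. *The space $c_0$ embeds in a Banach space $X$ precisely when some non-trivial weak-Cauchy sequence in $X$ has no (s.s.) subsequence.*

The proof in [R3] asks whether the limit of the sequence is a difference of bounded semi-continuous functions on the dual ball. It characterizes such differences by transfinite oscillations, related to invariants of Kechris and Louveau [KL]. A delicate transfinite induction then produces subsequences that witness each oscillation, and a further diagonalization yields an (s.s.) subsequence. The later work of Argyros and Kanellopoulos [AK] is, to our recollection, also set among Baire-1 functions and their ordinal indices. Argyros and Gasparis [AG] give a companion dichotomy for weakly null sequences, and refinements that use Theorem 1.0 as an ingredient.

We work instead with vectors of the space. Regard $X$ as a subspace of $X^{**}$, and write $\widetilde A$ for the weak\* closure in $X^{**}$ of a set $A\subset X$.

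**Definition.** An element $f\in X^{**}$ is a *center* if there is a non-empty bounded set $A\subset X$ with
$$2f-w\in\widetilde A\qquad\text{for every }w\in A .$$

Equivalently, $\widetilde A$ is symmetric about $f$. For example, $(1,1,\dots)\in c_0^{**}$ is a center: take $A=\{w\in c_0: 0\le w(n)\le2\text{ for all }n\}$. Our main result contains Theorem 1.0.

**Theorem 1.1.** *Let $(x_j)$ be a non-trivial weak-Cauchy sequence in a real or complex Banach space $X$, and let $f\in X^{**}$ be its weak\* limit. The following are equivalent.*

1. *No subsequence of $(x_j)$ is (s.s.).*
2. *$f$ is a center.*
3. *Some convex block basis of $(x_j)$ is equivalent to the summing basis.*

The idea is as follows. If a sequence is not (s.s.), it supports a series with bounded partial sums whose coefficient sums oscillate between $1$ and $-1$. Up to sign, the partial sums at the turning points are approximate reflections of one another in $f$. If $f$ is not a center, each ball of $X$ can be well-ordered so that every sufficiently accurate reflection moves downward. Such a series therefore cannot exist on a suitably chosen subsequence.

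Several ingredients are borrowed. Lemma 2.1 is known ([HOR], [R3, Proposition 2.2]) and is proved by Mazur's selection method. The passage to convex blocks in Proposition 2.2 follows the pattern of [Bes-P] and [HOR]. Symmetrizations of bounded sets were used to detect $c_0$ by Pérez and Raja [PR]. Transfinite exhaustion of a ball by relatively weakly open sets is familiar from the point of continuity property, which leads to boundedly complete sequences in [GM] and [R4]. Our adjustment of coefficients is similar in spirit to an argument of Bellenot [Be] used in [R3, §2]. What appears to be new is the notion of center as the dividing line, and the descent argument based on it. We do not recover the results of [R3] on oscillations and the $D$-norm, which are of independent interest.

Section 2 treats the case of a center and reduces Theorem 1.1 to one selection statement, Theorem 2.3. Section 3 proves that statement. No result from the papers above is assumed.

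## 2.

We begin with terminology. The closed unit ball of $X$ is $B_X$, and $\langle y,t\rangle$ is the value of $y\in X^{**}$ at $t\in X^*$. A weak-Cauchy sequence is bounded and has a weak\* limit $f\in X^{**}$. It is non-trivial exactly when $f\notin X$.

A *convex block basis* of $(x_j)$ is a sequence $u_n\in\operatorname{co}\{x_j:N_{n-1}<j\le N_n\}$, where $0\le N_0<N_1<\cdots$. It has the same weak\* limit as $(x_j)$. A convex block basis of a subsequence is also one of the whole sequence. A sequence $(u_n)$ is *equivalent to the summing basis* if $\|\sum_{n\le m}a_nu_n\|$ lies between two fixed positive multiples of $\max_{k\le m}|\sum_{n\le k}a_n|$, for all $m$ and all scalars $a_n$.

**Lemma 2.1.** *Every non-trivial weak-Cauchy sequence has a subsequence $(b_j)$ such that, for some $\lambda<\infty$,*
$$\Big\|\sum_{j\le n}a_jb_j\Big\|+\Big|\sum_{j\le n}a_j\Big|\le\lambda\Big\|\sum_{j\le m}a_jb_j\Big\|\qquad\text{for all }n\le m\text{ and all scalars }a_j.\tag{1}$$

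Property (1) implies that $(b_j)$ is basic. It passes to subsequences and to convex block bases.

*Proof.* Let $f$ be the weak\* limit and put $d=\operatorname{dist}(f,X)>0$. Choose alternately finite sets $S_0\subset S_1\subset\dots\subset B_{X^*}$ and successive terms $b_1,b_2,\dots$ of the sequence so that
$$\|y\|\le2\max_{t\in S_n}|\langle y,t\rangle|\qquad\text{for }y\in\operatorname{span}\{f,b_1,\dots,b_n\},$$
$$|\langle b_{n+1}-f,t\rangle|\le2^{-n-4}d\qquad\text{for }t\in S_n .$$
The first choice is possible by finite-dimensional compactness, and the second by weak\* convergence. Thus $\sum_{j>n}|\langle b_j-f,t\rangle|\le d/8$ for $t\in S_n$.

Given $z=\sum_{j\le m}a_jb_j$, put, for $0\le n\le m$,
$$r_n=\sum_{n<j\le m}a_j,\qquad z_n=\sum_{j\le n}a_jb_j+r_nf,\qquad r=\max_n|r_n| .$$
Then $|a_j|\le2r$ and $z-z_n=\sum_{n<j\le m}a_j(b_j-f)$. Testing $z_n$ on $S_n$ gives
$$d|r_n|\le\|z_n\|\le2\|z\|+rd/2 .$$
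Maximizing over $n$ yields $rd\le4\|z\|$, and hence $\|z_n\|\le4\|z\|$. The left side of (1) is at most $\|z_n\|+r\|f\|+2r$, so (1) holds with $\lambda=4+4(\|f\|+2)/d$. ∎

The two alternatives of the dichotomy come from the next two results.

**Proposition 2.2.** *Suppose $(x_j)$ has property (1) and converges weak\* to a center $f$. Then some convex block basis of $(x_j)$ is equivalent to the summing basis.*

*Proof.* Let $A$ be as in the definition of a center. Its convex hull has the same property, so we take $A$ convex. Put $O=\{w\in X:\operatorname{dist}(w,A)<1\}$ and $M=\sup_{w\in O}\|w\|$.

*Claim. For each non-empty finite $F\subset O$ and each $N$, there is $u\in\operatorname{co}\{x_j:j>N\}$ with $2u-F\subset O$.*

Write $F=\{w_1,\dots,w_p\}$, and choose $v_i\in A$ and $\delta>0$ with $\|w_i-v_i\|<1-\delta$ for all $i$. In $X^p$, with the maximum norm, consider the convex sets $A^p$ and
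$$P=\big\{(2u-v_i)_{i\le p}:u\in\operatorname{co}\{x_j:j>N\}\big\}.$$
Both have $(2f-v_i)_{i\le p}$ in their weak\* closures in $(X^{**})^p$. So $0$ lies in the weak closure of the convex set $P-A^p$, and by Mazur's theorem it lies in the norm closure. Hence some $u\in\operatorname{co}\{x_j:j>N\}$ satisfies $\operatorname{dist}(2u-v_i,A)<\delta$ for all $i$. Then $2u-w_i\in O$ for all $i$, proving the Claim.

Fix $w\in A$ and let $F_0=\{w\}$. By the Claim, we can choose a convex block basis $(u_n)$ recursively so that
$$F_n:=F_{n-1}\cup(2u_n-F_{n-1})\subset O\qquad(n\ge1).$$
If $n_1<\dots<n_k$, reflecting $w$ successively in $u_{n_1},\dots,u_{n_k}$ gives the point
$$2(u_{n_k}-u_{n_{k-1}}+\dots\pm u_{n_1})+(-1)^kw\in F_{n_k}\subset O.$$
Therefore
$$\|u_{n_k}-u_{n_{k-1}}+\dots\pm u_{n_1}\|\le M.\tag{2}$$

Put $e_1=u_1$ and $e_n=u_n-u_{n-1}$ for $n>1$. For finite $E$, the sum $\sum_{n\in E}e_n$ telescopes to an alternating sum as in (2), so its norm is at most $M$. By convexity, $\|\sum_{n\le m} c_ne_n\|\le M$ whenever $0\le c_n\le1$. Splitting arbitrary scalars into positive and negative real and imaginary parts gives $\|\sum_{n\le m} c_ne_n\|\le4M\max_n|c_n|$. Consequently
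$$\Big\|\sum_{n\le m}a_nu_n\Big\|=\Big\|\sum_{n\le m}(a_n+\dots+a_m)e_n\Big\|\le8M\max_{k\le m}\Big|\sum_{n\le k}a_n\Big| .$$
The required lower estimate follows from (1) for $(u_n)$. ∎

**Theorem 2.3.** *Suppose $(x_j)$ has property (1) and converges weak\* to an element $f\in X^{**}$ that is not a center. Then $(x_j)$ has an (s.s.) subsequence.*

Granting this, we obtain the main result.

*Proof of Theorem 1.1.* Pass to a subsequence with property (1), by Lemma 2.1. Theorem 2.3 then gives 1⇒2, and Proposition 2.2 gives 2⇒3. This already proves that one of the alternatives of Theorem 1.0 holds. The converse implications show that they exclude each other.

3⇒2. Let $(u_n)$ be a convex block basis equivalent to the summing basis, and define $(e_n)$ as above. The set $A=\{2\sum_{n\in E}e_n:E\text{ finite}\}$ is bounded, since $\sum_{n\in E}e_n$ is an alternating sum of the $u_n$. If $w=2\sum_{n\in E}e_n$, then for all large $m$,
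$$2u_m-w=2\sum_{n\le m,\ n\notin E}e_n\in A.$$
Letting $m\to\infty$ gives $2f-w\in\widetilde A$.

2⇒1. Let $(b_j)$ be any subsequence of $(x_j)$. By 2⇒3, applied to $(b_j)$, it has a convex block basis $(u_n)$ equivalent to the summing basis. Expand the formal series $\sum(-1)^nu_n$ as $\sum a_jb_j$. Each partial sum of the second series is within $\sup_j\|b_j\|$ of a partial sum of the first, so these partial sums are bounded. But $\sum_{j\le n}a_j$ takes each of the values $-1$ and $0$ infinitely often. So $(b_j)$ is not (s.s.). ∎

## 3.

To prove Theorem 2.3, we first turn the assumption on $f$ into an ordering of each ball.

**Lemma 3.1.** *Suppose $f\in X^{**}$ is not a center, and let $C>0$. One can assign to each $w\in CB_X$ an ordinal $\rho_C(w)$ and a finite set $T_C(w)\subset X^*$ so that, for all $v,w\in CB_X$,*
$$|\langle v+w-2f,t\rangle|\le1\ \text{ for all }t\in T_C(w)\quad\Longrightarrow\quad\rho_C(v)<\rho_C(w).\tag{3}$$

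*Proof.* Remove the points of $CB_X$ one at a time, by transfinite recursion. At stage $\alpha$, let $A_\alpha=CB_X\setminus\{w_\beta:\beta<\alpha\}$. If $A_\alpha$ is non-empty then, since $f$ is not a center, we can pick $w_\alpha\in A_\alpha$ with $2f-w_\alpha\notin\widetilde{A_\alpha}$. The points $w_\alpha$ are distinct, so the process ends, and it does so only when the ball is exhausted.

Put $\rho_C(w_\alpha)=\alpha$. Some weak\* neighborhood of $2f-w_\alpha$ misses $A_\alpha$. Thus there is a finite set $T_C(w_\alpha)\subset X^*$ such that no $v\in A_\alpha$ satisfies $|\langle v+w_\alpha-2f,t\rangle|\le1$ for all $t\in T_C(w_\alpha)$. Any $v\in CB_X$ that does satisfy these inequalities was therefore removed before stage $\alpha$. ∎

*Proof of Theorem 2.3.* Let $G=\mathbb Z$ for real scalars and $G=\mathbb Z+i\mathbb Z$ for complex scalars. Apply Lemma 3.1 for each positive integer $C$.

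*Choice of the subsequence.* Let $b_1=x_1$. Once $b_1,\dots,b_n$ are chosen, form the finite sets
$$W_n=\Big\{\sum_{j\le n}a_jb_j:\ a_j\in2^{-n}G,\ |a_j|\le n\Big\},\qquad T_n=\bigcup_{C=1}^n\ \bigcup_{w\in W_n\cap CB_X}T_C(w).$$
Take for $b_{n+1}$ a later term of $(x_j)$ with $|\langle b_{n+1}-f,t\rangle|\le2^{-n-1}$ for all $t\in T_n$. The sets $W_n$ increase with $n$, hence so do the sets $T_n$, and therefore
$$\sum_{j>n}|\langle b_j-f,t\rangle|\le2^{-n}\qquad(t\in T_n).\tag{4}$$

The sequence $(b_j)$ is weak-Cauchy, and basic by (1). Suppose it is not (s.s.). Then there are scalars $(a_j)$ such that
$$\sup_n\Big\|\sum_{j\le n}a_jb_j\Big\|<\infty,\tag{5}$$
while the sequence $s_n=\sum_{j\le n}a_j$ diverges. By (1) and (5), $(s_n)$ is bounded, so it has two distinct cluster points.

*Adjustment of the coefficients.* We modify $(s_n)_{n\ge1}$, always defining the coefficients by $a_j=s_j-s_{j-1}$, with $s_0=0$. Each of the following operations preserves (5) and the boundedness of $(s_n)$:

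- multiplying $(s_n)$ by a scalar;
- adding a constant to $(s_n)$, which changes only $a_1$;
- adding an absolutely summable sequence to $(s_n)$, which changes $(a_j)$ by an absolutely summable sequence.

By the first two operations, we may assume that $1$ and $-1$ are cluster points. Choose $n_1<n_2<\cdots$ with $|s_{n_k}-(-1)^k|\le2^{-k}$. Replace $s_{n_k}$ by $(-1)^k$, and replace every other $s_n$ by a nearest point of $2^{-n}G$. This is an operation of the third kind. We now have, for some positive integer $C$ and all $j,k,n$,
$$s_{n_k}=(-1)^k,\qquad a_j\in2^{-j}G,\qquad|a_j|\le C,\qquad\Big\|\sum_{j\le n}a_jb_j\Big\|\le C .$$

*The descent.* Put
$$y_k=(-1)^k\sum_{j\le n_k}a_jb_j\in CB_X .$$
Since $\sum_{n_k<j\le n_{k+1}}a_j=2(-1)^{k+1}$, we have
$$y_{k+1}+y_k-2f=(-1)^{k+1}\sum_{n_k<j\le n_{k+1}}a_j(b_j-f).\tag{6}$$
Let $k\ge C$, so that $n_k\ge C$. Then $y_k\in W_{n_k}\cap CB_X$, and hence $T_C(y_k)\subset T_{n_k}$. By (4) and (6),
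$$|\langle y_{k+1}+y_k-2f,t\rangle|\le C\,2^{-n_k}\le1\qquad\text{for all }t\in T_C(y_k).$$
Now (3) gives $\rho_C(y_{k+1})<\rho_C(y_k)$ for every $k\ge C$. This is an infinite strictly decreasing sequence of ordinals, which is impossible. Hence $(b_j)$ is (s.s.). ∎
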